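\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\oE}{\mathcal{O}_E}
\newcommand{\oK}{\mathcal{O}_K}
\newcommand{\F}{\mathbb{F}}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\cyc}{\mathrm{cycl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Amv}{A_{\mathrm{mv},E}}
\newcommand{\Alt}{A_{\mathrm{LT},E}}
\newcommand{\Acy}{A_{\mathrm{cycl},E}}
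\newcommand{\ph}{\varphi_q}

\title{A short construction of the multivariable $(\varphi_q,\mathcal{O}_K^{\times})$-modules of $p$-adic Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K/\qp$ be finite and unramified, and let $E/K$ be finite. Du has constructed exact fully faithful functors from finite type $\oE$-representations of $\gal(\overline K/K)$ to multivariable étale $(\ph,\oK^\times)$-modules. We give a short proof of this result and of the two descent theorems behind it, for arbitrary finitely presented modules. Both descents come from the fact that Frobenius contracts a neighbourhood of zero, and full faithfulness comes from a retraction of rings. For $K\neq\qp$, the proof also shows that the functors remain fully faithful when the action of $\oK^\times$ is forgotten.
\end{abstract}

\tableofcontents

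\section{Introduction}

Fix a prime $p$, an unramified extension $K/\qp$ of degree $f$, and a finite extension $E/K$ with residue field $\F$. Put $q=p^f$ and $\Gamma=\oK^\times$. Representations of $\gal(\overline K/K)$ are classically described by $(\varphi,\Gamma)$-modules in one variable, which is either cyclotomic \cite{Fon90} or of Lubin--Tate type \cite{KR09,Sch17}. With the mod $p$ Langlands program for $\mathrm{GL}_2(K)$ in view, Breuil, Herzig, Hu, Morra and Schraen \cite{BHHMS} attached to $\F$-representations certain $(\ph,\Gamma)$-modules over a ring $A$ in $f$ variables, obtained by localizing and completing $\F[\![\oK]\!]$. Du \cite{Du25} lifted their construction to $\oE$-representations, replacing $A$ by a $p$-adically complete lift $\Amv$.

We recall the shape of his construction; the rings are described in Section \ref{s:rings}. Let $A_\infty$ be the completed perfection of $A$. It embeds, by a map $m$ defined in \cite[\S2.4]{BHHMS}, into a perfectoid algebra $A'_\infty$ in $f$ Lubin--Tate variables. The group $\Gamma^f$ acts on $A'_\infty$, and $m$ is equivariant for the product map $\Gamma^f\to\Gamma$, whose kernel is denoted by $\Delta_1$. For $0\le i\le f-1$, the $i$-th variable gives a map $\pr_i$ from the Lubin--Tate coefficient ring $\Alt$, and one gets a diagram
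\[
\Amv\longrightarrow W_E(A_\infty)\xrightarrow{\ m\ }W_E(A'_\infty)\xleftarrow{\ \pr_i\ }\Alt .
\]
Write $\Mod(\Lambda)$ for the category of finitely presented étale $\ph$-modules over $\Lambda$, and $\Mod_G(\Lambda)$ for that of finitely presented étale $(\ph,G)$-modules. The first main result is \cite[Theorem 1.1]{Du25}.

\begin{thm}[Du]\label{t:descent}
Extension of scalars induces equivalences of abelian categories
\begin{enumerate}[label=(\alph*)]
\item $\Mod_\Gamma(\Amv)\to\Mod_\Gamma(W_E(A_\infty))$;
\item $\Mod_\Gamma(W_E(A_\infty))\to\Mod_{\Gamma^f}(W_E(A'_\infty))$, with quasi-inverse $M\mapsto M^{\Delta_1}$.
\end{enumerate}
\end{thm}

Let $\rho$ be a continuous representation of $\gal(\overline K/K)$ on a finitely generated $\oE$-module, and let $D_\LT(\rho)$ be its Lubin--Tate module. Theorem \ref{t:descent} defines an object $D^{(i)}(\rho)$ of $\Mod_\Gamma(\Amv)$, written $D^{(i)}_{\Amv}(\rho)$ in \cite{Du25}, by the formula
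\begin{equation}\label{e:def}
W_E(A'_\infty)\otimes_{\Amv}D^{(i)}(\rho)=W_E(A'_\infty)\otimes_{\pr_i,\Alt}D_\LT(\rho),
\end{equation}
in which $\Gamma^f$ acts on $D_\LT(\rho)$ through its $i$-th factor. Parts (a)--(c) of the next statement are \cite[Theorem 1.2]{Du25}. Part (d) is not stated there, and is a by-product of our proof of (c).

\begin{thm}\label{t:functor}
Let $0\le i\le f-1$, and put $D^{(f)}=D^{(0)}$.
\begin{enumerate}[label=(\alph*)]
\item There are isomorphisms $\phi_i:\varphi^*D^{(i)}(\rho)\to D^{(i+1)}(\rho)$ in $\Mod_\Gamma(\Amv)$, natural in $\rho$, whose composite $\ph^*D^{(0)}(\rho)\to D^{(0)}(\rho)$ is the linearization of $\ph$.
\item Let $\tr:\Amv\to\Acy$ be induced by the trace $\oK\to\zp$. For some $d\in\{0,\dots,f-1\}$ independent of $\rho$, the object $\tr^*D^{(0)}(\rho)$ of $\Mod_{\zp^\times}(\Acy)$ is naturally isomorphic to the cyclotomic module $D_{\cyc,\sigma_d}(\rho)$.
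\item The functor $D^{(i)}$ is exact and fully faithful. It takes free representations of rank $r$ to free $\Amv$-modules of rank $r$.
\item If $f\ge2$, then $D^{(i)}$ is fully faithful even as a functor to $\Mod(\Amv)$.
\end{enumerate}
\end{thm}

In \cite{Du25}, Theorem \ref{t:descent}(a) rests on two versions of Katz's correspondence, on the invariance of the étale fundamental group under completed perfection, and on the faithful flatness of $\Amv\to W_E(A_\infty)$. Part (b) is obtained by dévissage from the mod $p$ theorem of \cite{BHHMS}, which uses descent of vector bundles on perfectoid spaces. The dévissage requires the vanishing of $H^1_{\mathrm{cont}}(\Delta_1,A'_\infty)$ and a structure theorem of Marquis; the general formalism of \cite{Mar24} also takes mod $p$ descent and such a vanishing as hypotheses. Fullness of $D^{(i)}$ is then deduced from the cyclotomic comparison.

Our proof uses none of these steps. Modulo a power of $p$, Frobenius satisfies an inequality $|\ph(x)|\le c|x|^q$. It follows that, over the completion of an increasing union of closed subrings, torsion étale modules and their morphisms are defined over one of the subrings (Proposition \ref{p:key}). For the subrings $\ph^{-j}(\Amv)$ this gives Theorem \ref{t:descent}(a). For the rings of invariants of open subgroups of $\Delta_1$, it reduces Theorem \ref{t:descent}(b) to Galois descent for a finite group. Finally, the perfection of $\pr_i$ has a retraction commuting with $\ph$, and this makes fullness formal.

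The only geometric input for Theorem \ref{t:descent} is that $m$ is a pro-étale $\Delta_1$-torsor \cite[Proposition 2.4.4]{BHHMS}. For Theorem \ref{t:functor} we also use the classical one-variable theories, the compatibility of $m$ with $\varphi$ and with the trace, and the freeness of projective $A$-modules. All of these are quoted results in \cite{Du25} too, and each is stated below where it is needed.

Several of the ideas have earlier sources. Decompletion by Frobenius contraction is a familiar technique; the closest treatment is \cite[\S2.6]{EG23}, for projective modules in one variable. Descending to a finite level before applying Hilbert 90 goes back to Sen \cite{Sen80}. Lemma \ref{l:embed} is a topological form of the classical map from a ring with a Frobenius lift to its Witt vectors \cite[VII.4]{Laz75}, and Lemma \ref{l:cover} is due to Kedlaya and Liu. Lemma \ref{l:summand} is a weak substitute for Marquis's structure theorem; it extends to characteristic zero the use of Fitting ideals in \cite[\S4.2]{Du25}. The retraction occurs in \cite[\S2.8]{BHHMS} and in \cite{Du25}, where it serves for the cyclotomic comparison. Our proofs of Theorem \ref{t:functor}(a) and (b) follow those two papers.

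Section \ref{s:rings} introduces the rings, and Section \ref{s:modules} contains the linear algebra. The two parts of Theorem \ref{t:descent} are proved in Sections \ref{s:frob} and \ref{s:galois}. Section \ref{s:classical} recalls the classical functors, and Section \ref{s:functor} proves Theorem \ref{t:functor}.

Throughout, $\varpi$ is a uniformizer of $E$ and $q'=q^{f'}=\#\F$. We write $\sigma$ for the Frobenius of $K$, fix $\sigma_0:K\hookrightarrow E$, and put $\sigma_j=\sigma_0\sigma^j$. For a perfect $\F$-algebra $C$ we put $W_E(C)=\oE\otimes_{W(\F)}W(C)$. The base change of a module $M$ along $u:\Lambda\to\Lambda'$ is written $u^*M$ or $M_{\Lambda'}$. Complete means complete and separated. The norm of a vector or matrix is the maximum of the norms of its entries.

\section{The coefficient rings and their embeddings into Witt vectors}\label{s:rings}

This section describes the rings of the introduction and the maps between them.

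\begin{defn}
A \emph{$\ph$-ring} is a $\varpi$-torsion-free, $\varpi$-adically complete $\oE$-algebra $\Lambda$ such that $\Lambda/\varpi$ is a domain, together with an $\oE$-algebra endomorphism $\ph$ satisfying $\ph^{f'}(x)\equiv x^{q'}\bmod\varpi$ for all $x$. A morphism of $\ph$-rings is an $\oE$-algebra map commuting with $\ph$. In particular $\ph$ is itself a morphism.
\end{defn}

\subsection{The non-perfect rings}

The letter $R$ stands for any of the three Noetherian $\ph$-rings below. Each is the $\varpi$-adic completion of a ring $\oE[X_1^{\pm1},\dots,X_t^{\pm1}](\!(T)\!)$, and carries the inverse limit of the $T$-adic topologies on the $R/\varpi^n$. In each case $\ph$ is continuous and, modulo $\varpi$, raises $T$ and the $X_j$ to the $q$-th power.

\begin{itemize}
\item The ring $\Amv$. Write $\oE[\![\oK]\!]=\oE[\![T_{\sigma_0},\dots,T_{\sigma_{f-1}}]\!]$, where
\[
T_{\sigma_j}=\sum_{\lambda\in\F_q^\times}\sigma_j([\lambda])^{-1}(\delta_{[\lambda]}-1)
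\]
and $\delta_x$ is the group element $x\in\oK$. Take $T=T_{\sigma_0}$ and $X_j=T_{\sigma_j}/T_{\sigma_0}$ for $1\le j\le f-1$. Multiplication by $p$ and by $\Gamma$ on $\oK$ gives $\varphi$ and the action of $\Gamma$, and $\ph=\varphi^f$. The reduction modulo $\varpi$ is $A=\F(\!(T)\!)\langle X_1^{\pm1},\dots,X_{f-1}^{\pm1}\rangle$.
\item The ring $\Alt$, with $t=0$ and $T=T_\LT$. Here $\ph(T)=p_\LT(T)$ and $a(T)=a_\LT(T)$ for $a\in\Gamma$. These series are the endomorphisms of the Lubin--Tate group of $(K,p)$, viewed over $\oE$ through $\sigma_0$. As in \cite{BHHMS} we use the coordinate with logarithm $\sum_{n\ge0}p^{-n}T^{q^n}$; any other coordinate gives isomorphic rings and actions.
\item The ring $\Acy$, with $t=0$ and $T=T_\cyc=\delta_1-1\in\oE[\![\zp]\!]$. Multiplication by $p$ and by $\zp^\times$ on $\zp$ gives $\varphi$ and the action of $\zp^\times$, and again $\ph=\varphi^f$.
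\end{itemize}

The operators defined on Iwasawa algebras, including $\tr$, extend continuously to these rings because they do so modulo $\varpi$. Indeed, an element of $R/\varpi^n$ is invertible, power-bounded or topologically nilpotent as soon as its image in $R/\varpi$ is.

\subsection{The perfect rings}

Let $A_\infty$, $F_\LT$ and $F_\cyc$ be the completed perfections of the three rings $R/\varpi$, and let
\[
A'_\infty=\F(\!(T_{\LT,0}^{1/p^\infty})\!)\Big\langle\big(T_{\LT,j}/T_{\LT,0}^{p^j}\big)^{\pm1/p^\infty}:1\le j\le f-1\Big\rangle .
\]
On $A'_\infty$, the map $\ph$ and the group $\Gamma^f$ act $\F$-linearly, by $\ph(T_{\LT,j})=T_{\LT,j}^q$ and $(a_0,\dots,a_{f-1})(T_{\LT,j})=a_{j,\LT}(T_{\LT,j})$.

The letter $C$ stands for any of these four algebras. It is complete for its Gauss norm, which is multiplicative, and $W_E(C)$ is a $\ph$-ring on which $\ph$ is bijective. By the homogeneity of the Witt polynomials (cf.\ \cite[\S1.4]{FF18}), the formula
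\[
\Big|\sum_{k<n}[x_k]\varpi^k\Big|=\max_{k<n}|x_k|
\]
defines a complete, ultrametric, submultiplicative norm on $W_E(C)/\varpi^n$. It satisfies $|\ph(x)|=|x|^q$. The inverse limit of these topologies is the weak topology of $W_E(C)$. Continuous $\F$-algebra maps and continuous group actions lift to Witt vectors, and we keep the same names for the lifts.

\begin{lem}\label{l:embed}
\begin{enumerate}[label=(\roman*)]
\item Two morphisms of $\ph$-rings $\Lambda\to W_E(C)$ that agree modulo $\varpi$ are equal.
\item Let $C$ be the completed perfection of $R/\varpi$ and put $\widetilde R=W_E(C)$. The inclusion $R/\varpi\subset C$ lifts to a morphism of $\ph$-rings $R\to\widetilde R$. For every $n$, it maps $R/\varpi^n$ homeomorphically onto a closed subring of $\widetilde R/\varpi^n$.
\end{enumerate}
\end{lem}

\begin{proof}
The binomial formula gives the following remark. If two $\oE$-algebra maps agree modulo $\varpi^n$, with $n\ge1$, then they agree modulo $\varpi^{n+1}$ on every element of the form $y^p+\varpi z$. Every $\ph^{f'}(x)$ has this form, and $\ph$ is an automorphism of $W_E(C)$. So (i) follows by induction on $n$.

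For (ii), let $u_0:R\to\widetilde R$ be the continuous $\oE$-algebra map with $T\mapsto[T]$ and $X_j\mapsto[X_j]$. Put $u_k=\ph^{-k}u_0\ph^k$, so that $u_1\equiv u_0\bmod\varpi$. Suppose that $u_k\equiv u_{k-1}\bmod\varpi^k$. The remark, applied to $\ph(T)$ and $\ph(X_j)$, gives $u_{k+1}\equiv u_k\bmod\varpi^{k+1}$ on $T$ and the $X_j$, hence everywhere by continuity. Thus $u=\lim u_k$ exists, is continuous, and commutes with $\ph$.

We claim that $u(x_k)\to0$ in $\widetilde R/\varpi^n$ implies $x_k\to0$ in $R/\varpi^n$. This is clear for $n=1$. In general, the case $n=1$ lets us write $x_k=y_k+\varpi z_k$ with $y_k\to0$. Then $u(z_k)\to0$ modulo $\varpi^{n-1}$, and the claim follows by induction. So $u$ is a topological embedding modulo $\varpi^n$. Its image is closed because $R/\varpi^n$ is complete.
\end{proof}

By (i), these embeddings are those of \cite{Du25}, and they commute with the group actions, with $\varphi$ and with $\tr$. We define $\pr_i:F_\LT\to A'_\infty$ by $T_\LT\mapsto T_{\LT,i}$. Its lift to Witt vectors, restricted to $\Alt$, is the map $\pr_i$ of the introduction.

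\section{Finitely presented étale $\ph$-modules}\label{s:modules}

In this section $\Lambda$ is a $\ph$-ring. An object of $\Mod(\Lambda)$ is a finitely presented $\Lambda$-module $M$ with a semilinear map $\ph$ whose linearization $\ph^*M\to M$ is bijective. The next lemma reduces the questions we meet about the underlying module to the cases of $\Lambda$ and $\Lambda/\varpi^n$.

\begin{lem}\label{l:summand}
Every $M\in\Mod(\Lambda)$ is, as a $\Lambda$-module, a direct summand of $\Lambda\otimes_{\oE}V$ for some finitely generated $\oE$-module $V$.
\end{lem}

\begin{proof}
Let $P$ be a presentation matrix of $M$, and let $I_j(P)$ be the ideal generated by its minors of size $j$. These are the Fitting ideals of $M$. As $\ph^*M\cong M$, they satisfy $\ph(I_j(P))\Lambda=I_j(P)$. If $I_j(P)\ne0$, write $I_j(P)=\varpi^{k_j}J$, where $J$ is finitely generated and has nonzero image $\bar J$ in $\Lambda/\varpi$. Then $\ph^{f'}(J)\Lambda=J$, so $\bar J=\bar J^2$. In a domain, a nonzero finitely generated idempotent ideal is the unit ideal. Hence $J=\Lambda$ and $I_j(P)=(\varpi^{k_j})$.

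Localize at a maximal ideal of $\Lambda$. If $P\ne0$, one of its entries is $\varpi^{k_1}$ times a unit, and it divides all the others. Row and column operations then bring $P$ to the form $\mathrm{diag}(\varpi^{k_1},P')$, and $I_{j+1}(P)=\varpi^{k_1}I_j(P')$. Repeating this, we reach a diagonal matrix whose nonzero entries are the $\varpi^{k_j-k_{j-1}}$, where $k_0=0$. This matrix does not depend on the maximal ideal. So $M$ is locally isomorphic to a single module $N=\Lambda\otimes_{\oE}V$.

The composition map $\Hom_\Lambda(N,M)\otimes_\Lambda\Hom_\Lambda(M,N)\to\Hom_\Lambda(M,M)$ is therefore locally surjective, hence surjective. Writing $\mathrm{id}_M$ as a sum of $r$ composites exhibits $M$ as a direct summand of $N^r$.
\end{proof}

\begin{cor}\label{c:linear}
Let $M,M'\in\Mod(\Lambda)$ and let $\Lambda\to\Lambda'$ be a morphism of $\ph$-rings.
\begin{enumerate}[label=(\roman*)]
\item The module $M$ is $\varpi$-adically complete, and $M/\varpi$ is projective over $\Lambda/\varpi$. If $M$ is $\varpi$-torsion-free, it is projective.
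\item The module $\Hom_\Lambda(M,M')$ is naturally an object of $\Mod(\Lambda)$, whose $\ph$-invariants are the morphisms $M\to M'$. Its formation commutes with base change to $\Lambda'$.
\item The category $\Mod(\Lambda)$ is abelian, with the usual kernels and cokernels. The functor $M\mapsto M_{\Lambda'}$ is exact and faithful.
\item Let a group $H$ act on a $\varpi$-adically complete $\Lambda$-algebra $B$, with $(B/\varpi^n)^H=\Lambda/\varpi^n$ for all $n$. Then $(B\otimes_\Lambda M)^H=M$.
\end{enumerate}
\end{cor}

\begin{proof}
The first two claims of (i), and (iv), hold for $\Lambda\otimes V$ and pass to direct summands. If $M$ is torsion-free, the projection $\Lambda\otimes V\to M$ kills the torsion, so $M$ is a summand of a free module.

Since $\Lambda$ is flat over $\oE$, we have $\Hom_\Lambda(\Lambda\otimes V,\Lambda\otimes V')=\Lambda\otimes\Hom_{\oE}(V,V')$, and likewise over $\Lambda'$. Passing to summands, $\Hom_\Lambda(M,M')$ is finitely presented and commutes with base change. Base change along $\ph$ gives its étale structure, whence (ii).

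For (iii), cokernels clearly lie in $\Mod(\Lambda)$. Consider a surjection $M\to Q$ in $\Mod(\Lambda)$ with kernel $N$, and choose a linear surjection $\pi:F\to M$ with $F$ finite free. By Lemma \ref{l:summand}, $Q$ has projective dimension at most $1$ and $\mathrm{Tor}_1^\Lambda(\Lambda',Q)=0$. The first fact shows that $F_1=\pi^{-1}(N)$ is finite projective, so $N=F_1/\ker\pi$ is finitely presented. The second shows that $0\to N\to M\to Q\to0$ stays exact after base change. Taking the base change along $\ph$, we see that $N$ is étale. For an arbitrary morphism $h:M\to M'$, apply this to $M'\to\operatorname{coker}h$ and then to $M\to\operatorname{im}h$.

Finally, an exact functor is faithful if it kills no nonzero object. If $M\ne0$, then $M/\varpi$ is a nonzero finite projective module over a domain. It has constant positive rank, so $M_{\Lambda'}\neq0$.
\end{proof}

\begin{lem}[{\cite[Lemma 1.5.2]{KL15}}]\label{l:cover}
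Every $M\in\Mod(\Lambda)$ is a quotient of an object of $\Mod(\Lambda)$ that is free over $\Lambda$.
\end{lem}

\begin{proof}
Let $e$ be a finite row of generators of $M$. There are square matrices $P,Q$ with $\ph(e)=eP$ and $e=\ph(e)Q$. The row $(e,0)$ then satisfies $\ph(e,0)=(e,0)Z$ for the invertible matrix
\[
Z=\begin{pmatrix}P&PQ-1\\1&Q\end{pmatrix}
=\begin{pmatrix}P&-1\\1&0\end{pmatrix}\begin{pmatrix}1&Q\\0&1\end{pmatrix}.
\]
Take the free module with Frobenius matrix $Z$, and send its basis to $(e,0)$.
\end{proof}

Now let $\Lambda$ be one of the topological rings $R$ or $W_E(C)$. A finitely generated $\Lambda$-module is given the quotient topology from any finite free cover. All linear maps, and $\ph$, are then continuous. Lemma \ref{l:summand} shows that every $M\in\Mod(\Lambda)$ is Hausdorff, and that
\begin{equation}\label{e:top}
M\to M_{\Lambda'}\text{ is a topological embedding if all the maps }\Lambda/\varpi^n\to\Lambda'/\varpi^n\text{ are.}
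\end{equation}
If $G$ is one of the groups acting on $\Lambda$, an object of $\Mod_G(\Lambda)$ is an object of $\Mod(\Lambda)$ with a continuous semilinear $G$-action commuting with $\ph$. Continuity can be tested on the orbit maps of finitely many generators. It therefore passes to quotients and is preserved by continuous equivariant base change.

\begin{lem}\label{l:abelian}
The category $\Mod_G(\Lambda)$ is abelian, with the usual kernels and cokernels.
\end{lem}

\begin{proof}
We must check that the action on a kernel is continuous. It suffices to show that a subobject $N\subset M$ has the subspace topology. With the notation of the proof of Corollary \ref{c:linear}(iii), it is enough to show this for $F_1\subset F$, because $\pi$ is open. By Lemma \ref{l:summand}, some $\varpi^k$ kills $\mathrm{Ext}^1_\Lambda(Q,F_1)$. So $\varpi^k:F_1\to F_1$ factors through the inclusion $F_1\subset F$. Multiplication by $\varpi^k$ is a topological embedding on $\Lambda$, hence on the projective module $F_1$. The inclusion is therefore one too.
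\end{proof}

\section{Frobenius descent from $W_E(A_\infty)$ to $\Amv$}\label{s:frob}

In this section we prove the approximation result that underlies both descents, and we deduce Theorem \ref{t:descent}(a).

\subsection{Approximation of torsion modules}

Put $\Lambda=W_E(C)$. Let $M\in\Mod(\Lambda)$ be killed by $\varpi^n$, with generators $e_1,\dots,e_d$. Since $M$ is Hausdorff, the quotient seminorm coming from $(\Lambda/\varpi^n)^d\to M$ is a norm. With $c=\max_l|\ph(e_l)|$, it satisfies
\begin{equation}\label{e:contract}
|\ph(x)|\le c\,|x|^q\qquad(x\in M).
\end{equation}

Let $\Lambda_0\subset\Lambda_1\subset\cdots$ be sub-$\ph$-rings of $\Lambda$ such that
\begin{equation}\label{e:tower}
\begin{cases}
\Lambda_j/\varpi^n\to\Lambda/\varpi^n\text{ is injective with closed image, for all }j,n;\\
\bigcup_j\Lambda_j/\varpi\text{ is dense in }C.
\end{cases}
\end{equation}
The union is then dense modulo every $\varpi^n$. Indeed, any $x\in\Lambda$ can be written as $y+[\epsilon]+\varpi z$ with $y\in\bigcup_j\Lambda_j$ and $|\epsilon|$ arbitrarily small, and $z$ can be approximated modulo $\varpi^{n-1}$ by induction.

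\begin{prop}\label{p:key}
Assume \eqref{e:tower}, fix $n\ge1$, and consider only objects killed by $\varpi^n$.
\begin{enumerate}[label=(\roman*)]
\item If $N,N'\in\Mod(\Lambda_j)$, every morphism $N_\Lambda\to N'_\Lambda$ comes from a morphism $N_{\Lambda_k}\to N'_{\Lambda_k}$ for some $k\ge j$.
\item Every $M\in\Mod(\Lambda)$ comes from an object of $\Mod(\Lambda_j)$ for some $j$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $H=\Hom_{\Lambda_j}(N,N')$. By Corollary \ref{c:linear}(ii), the given morphism is an element $x\in H_\Lambda$ fixed by $\ph$. By Lemma \ref{l:summand} and \eqref{e:tower}, the $H_{\Lambda_k}$ are closed subgroups of $H_\Lambda$ with dense union. They are stable under $\ph$. Choose $y$ in some $H_{\Lambda_k}$ with $c|x-y|^{q-1}<1$, where $c$ is the constant of \eqref{e:contract} for $H_\Lambda$. Then
\[
x-\ph^l(y)=\ph^l(x-y)\longrightarrow0\qquad(l\to\infty),
\]
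so $x\in H_{\Lambda_k}$.

(ii) Put $S=\Lambda/\varpi^n$ and $S_j=\Lambda_j/\varpi^n$. By Lemma \ref{l:cover} and Corollary \ref{c:linear}(iii), $M$ is the cokernel of a morphism between two objects that are free over $S$. In view of (i), we may assume that $M$ is itself free over $S$. Let $P\in\mathrm{GL}_d(S)$ be the matrix of $\ph$ in a basis.

Take $b\ge\max(1,|P|,|P^{-1}|)$ and $0<\delta<b^{-2}$. Choose matrices $P'$ and $Q$ over some $S_j$, within $\delta/b$ of $P$ and $P^{-1}$ respectively. Then $|Q|\le b$, $|PQ-1|\le\delta$ and $|P'Q-1|\le\delta$. As $S_j$ is complete, the last inequality gives $Q\in\mathrm{GL}_d(S_j)$. On the ball $|U-1|\le\delta$ of $\mathrm M_d(S)$, the map
\[
U\longmapsto P\,\ph(U)\,Q
\]
has Lipschitz constant at most $b^2\delta<1$, and it sends $1$ into the ball. So it preserves the ball and has a fixed point $U$ there. This matrix is invertible. After the change of basis $U$, the matrix of $\ph$ is $U^{-1}P\ph(U)=Q^{-1}\in\mathrm{GL}_d(S_j)$.
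\end{proof}

\subsection{Finitely presented modules}

By a \emph{compatible system} over a $\ph$-ring we mean a sequence of finitely presented étale $\ph$-modules $M_n$, $n\geq1$, with isomorphisms $M_{n+1}/\varpi^n\cong M_n$. The following theorem contains Theorem \ref{t:descent}(a).

\begin{thm}\label{t:frob}
Let $R$ be $\Amv$, $\Alt$ or $\Acy$, and let $G$ be the group acting on it. Base change gives equivalences $\Mod(R)\to\Mod(\widetilde R)$ and $\Mod_G(R)\to\Mod_G(\widetilde R)$. Moreover, every compatible system over $\widetilde R$ has the form $(M/\varpi^n)_n$ with $M\in\Mod(\widetilde R)$.
\end{thm}

\begin{proof}
The rings $\Lambda_j=\ph^{-j}(R)\subset\widetilde R$ satisfy \eqref{e:tower} by Lemma \ref{l:embed}. The isomorphism $\ph^j:\Lambda_j\to R$ turns the inclusion $R\subset\Lambda_j$ into the map $\ph^j:R\to R$. By the definition of étaleness, base change along this map is isomorphic to the identity functor. So $\Mod(R)\to\Mod(\Lambda_j)$ is an equivalence for each $j$. Proposition \ref{p:key} and Corollary \ref{c:linear}(iii) now show that $\Mod(R)\to\Mod(\widetilde R)$ is an equivalence on objects killed by $\varpi^n$, for every $n$. It is thus an equivalence on compatible systems.

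Over both rings, the functor $M\mapsto(M/\varpi^n)_n$ is fully faithful by Corollary \ref{c:linear}(i). Over the complete Noetherian ring $R$ it is an equivalence, because this holds for finitely generated modules \cite[Tag 087W]{Stacks}. The first equivalence and the last assertion follow.

A semilinear $G$-action commuting with $\ph$ is a family of isomorphisms of $\ph$-modules $g^*M\to M$ satisfying the cocycle condition. So such actions on $M$ and on $M_{\widetilde R}$ correspond bijectively, as do equivariant morphisms. Continuity passes from $M$ to $M_{\widetilde R}$ by base change, and back by \eqref{e:top}.
\end{proof}

\section{Galois descent from $W_E(A'_\infty)$ to $W_E(A_\infty)$}\label{s:galois}

In this section we prove Theorem \ref{t:descent}(b). We abbreviate $W=W_E(A_\infty)$ and $W'=W_E(A'_\infty)$.

We first recall finite Galois descent \cite[\S1]{CHR65}. Let a finite group $H$ act on a ring $B$. Then $B$ is a Galois extension of $B^H$ with group $H$ if and only if, for every $h\ne1$, the elements $h(x)-x$ generate the unit ideal of $B$. In this case $B$ is faithfully flat over $B^H$, and $B\otimes_{B^H}N^H=N$ for every $B$-module $N$ with a semilinear $H$-action.

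By \cite[Proposition 2.4.4]{BHHMS}, the map $m$ defines a pro-étale $\Delta_1$-torsor of affinoid perfectoid spaces. Such a torsor is the inverse limit of its finite étale quotients \cite[\S9.3]{SW20}, and the structure sheaf is a pro-étale sheaf \cite[Proposition 8.2.8]{SW20}. In terms of rings, this says the following. Let $\Delta_1=U_0\supset U_1\supset\cdots$ be a basis of open subgroups, and put $B_j=(A'_\infty)^{U_j}$.
\begin{quote}
The map $m$ identifies $A_\infty$ with $B_0$ as a topological ring, each $B_j$ is Galois over $B_0$ with group $\Delta_1/U_j$, and $\bigcup_jB_j$ is dense in $A'_\infty$.
\end{quote}
Each $B_j$ is a perfect domain stable under $\ph$, so $\Lambda_j=W_E(B_j)$ is a sub-$\ph$-ring of $W'$, and $\Lambda_0=W$. Teichmüller expansions show that $\Lambda_j/\varpi^n=(W'/\varpi^n)^{U_j}$. Hence \eqref{e:tower} holds, and Corollary \ref{c:linear}(iv) gives
\begin{equation}\label{e:inv}
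(W'\otimes_{\Lambda_j}N)^{U_j}=N\qquad\text{for }N\in\Mod(\Lambda_j).
\end{equation}
Moreover $\Lambda_j/\varpi^n$ is Galois over $W/\varpi^n$ with group $\Delta_1/U_j$, since generating the unit ideal can be tested modulo $\varpi$.

\begin{proof}[Proof of Theorem \ref{t:descent}(b)]
By \eqref{e:inv} with $j=0$, taking invariants is a left inverse of base change. Let $M\in\Mod_{\Gamma^f}(W')$. We must show that $M^{\Delta_1}\in\Mod_\Gamma(W)$ and that $W'\otimes_WM^{\Delta_1}=M$.

Suppose first that $\varpi^nM=0$. By Proposition \ref{p:key}, $M=W'\otimes_{\Lambda_j}N$ as a $\ph$-module, for some $j$ and some $N\in\Mod(\Lambda_j)$ killed by $\varpi^n$. Let $e$ be a finite row of generators of $N$, and write $e=\ph(e)Q$ with $Q$ a matrix over $\Lambda_j/\varpi^n$. Every $g\in U_j$ fixes $Q$. So the row $x_g=g(e)-e$ satisfies $x_g=\ph(x_g)Q$, and \eqref{e:contract} gives
\[
|x_g|\le c\,|Q|\,|x_g|^q .
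\]
Since $x_g\to0$ as $g\to1$, this forces $x_g=0$ for all $g$ near $1$. After increasing $j$ and extending scalars on $N$, we may thus assume that $U_j$ fixes $N$ pointwise. Then $N=M^{U_j}$ by \eqref{e:inv}, so the finite group $\Delta_1/U_j$ acts semilinearly on $N$. Galois descent gives $N=\Lambda_j\otimes_WM^{\Delta_1}$, and $M^{\Delta_1}$ is finitely presented and étale by faithful flatness. Hence $M=W'\otimes_WM^{\Delta_1}$.

For general $M$, the torsion case and \eqref{e:inv} show that the modules $(M/\varpi^n)^{\Delta_1}$ form a compatible system over $W$. Its limit is $M^{\Delta_1}$. By Theorem \ref{t:frob}, this limit lies in $\Mod(W)$, and its reductions are the $(M/\varpi^n)^{\Delta_1}$. So $W'\otimes_WM^{\Delta_1}\to M$ is bijective modulo every $\varpi^n$. It is bijective because both sides are complete. Finally, the action of $\Gamma=\Gamma^f/\Delta_1$ on $M^{\Delta_1}$ is continuous by \eqref{e:top}.
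\end{proof}

\section{Reminder on Lubin--Tate and cyclotomic modules}\label{s:classical}

This section states what we use from \cite{Fon90}, \cite[\S1]{KR09} and \cite[Chapter 3]{Sch17}.

The functor $D_\LT$ is an $\oE$-linear equivalence from finite type continuous $\oE$-representations of $\gal(\overline K/K)$ to $\Mod_\Gamma(\Alt)$. It takes free representations to free modules of the same rank. By Theorem \ref{t:frob}, the functor
\[
\widetilde D(\rho)=W_E(F_\LT)\otimes_{\Alt}D_\LT(\rho)
\]
is an equivalence onto $\Mod_\Gamma(W_E(F_\LT))$.

The rest of the section serves only for Theorem \ref{t:functor}(b). Fontaine's module of $\rho$ decomposes according to the embeddings of $K$ into components $D_{\cyc,\sigma_j}(\rho)\in\Mod_{\zp^\times}(\Acy)$. Its Frobenius gives natural isomorphisms
\begin{equation}\label{e:shift}
(\varphi^j)^*D_{\cyc,\sigma_j}(\rho)\cong D_{\cyc,\sigma_0}(\rho).
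\end{equation}
We write $\widetilde D_j(\rho)$ for the base change of $D_{\cyc,\sigma_j}(\rho)$ to $W_E(F_\cyc)$.

The Lubin--Tate extension $K_\infty$ contains $K(\mu_{p^\infty})$, and the corresponding map of Galois groups is the norm $\mathrm N:\Gamma\to\zp^\times$. Tilting gives an equivariant embedding $\iota_0:F_\cyc\to F_\LT$ with image $F_\LT^{\ker\mathrm N}$. Over $\oE\otimes_{\sigma_0,\oK}W(\mathbb C_p^\flat)$, each of $D_\LT(\rho)$ and $D_{\cyc,\sigma_0}(\rho)$ becomes naturally isomorphic to the base change of $\rho$, compatibly with $\ph$ and $\gal(\overline K/K)$. The embeddings into Witt vectors used here agree with ours by Lemma \ref{l:embed}(i). Taking invariants under $\gal(\overline K/K_\infty)$ by Corollary \ref{c:linear}(iv), we get
\begin{equation}\label{e:compare}
\widetilde D(\rho)\cong\iota_0^*\widetilde D_0(\rho)\quad\text{in }\Mod_\Gamma(W_E(F_\LT)),
\end{equation}
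where $\Gamma$ acts on $\widetilde D_0(\rho)$ through $\mathrm N$.

\section{The multivariable modules of Galois representations}\label{s:functor}

In this section we prove Theorem \ref{t:functor}. Put $M_i(\rho)=\pr_i^*\widetilde D(\rho)$. This is the right-hand side of \eqref{e:def}.

\subsection{Full faithfulness}

Define a continuous $\F$-algebra map
\[
s_i:A'_\infty\longrightarrow F_\LT,\qquad T_{\LT,j}\longmapsto T_\LT^{p^{j-i}} .
\]
It is well defined because it sends each $T_{\LT,j}/T_{\LT,0}^{p^j}$ to $1$. It commutes with $\ph$, and $s_i\circ\pr_i=\mathrm{id}$.

\begin{proof}[Proof of Theorem \ref{t:functor}(c) and (d)]
Up to equivalences of categories, $D^{(i)}$ is the functor $\pr_i^*$. It is therefore exact and faithful by Corollary \ref{c:linear}(iii).

Let $h:M_i(\rho)\to M_i(\rho')$ be a morphism of $\ph$-modules, and put $h_0=s_i^*h:\widetilde D(\rho)\to\widetilde D(\rho')$. The morphisms $h$ and $\pr_i^*h_0$ have the same image under $s_i^*$. This functor is faithful by Corollary \ref{c:linear}(iii), so
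\[
h=\pr_i^*h_0 .
\]
In particular $h_0$ is the restriction of $h$ to $\widetilde D(\rho)\subset M_i(\rho)$. Suppose that $h$ commutes with a subgroup of $\Gamma^f$ that projects onto the $i$-th factor. Then $h_0$ commutes with $\Gamma$, so it comes from a morphism $\rho\to\rho'$.

Taking the subgroup to be $\Gamma^f$ proves that $D^{(i)}$ is full. If $f\ge2$, we may take it to be $\Delta_1$. This proves (d), because the base change to $W'$ of any morphism in $\Mod(\Amv)$ commutes with $\Delta_1$.

Now let $\rho$ be free of rank $r$. By exactness $D^{(i)}(\rho)$ is $\varpi$-torsion-free, hence projective by Corollary \ref{c:linear}(i). Its rank is $r$ by \eqref{e:def}. Every finite projective module over $A=\F(\!(T)\!)\langle X_1^{\pm1},\dots,X_{f-1}^{\pm1}\rangle$ is free \cite[\S1, Satz 3]{Lut77}. By Nakayama's lemma, a basis of $D^{(i)}(\rho)/\varpi$ lifts to a basis of $D^{(i)}(\rho)$.
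\end{proof}

\begin{remark}
Part (d) also gives Du's result that $D^{(i)}$ is not essentially surjective for $f\ge2$. Let $\chi:\Gamma\to\oE^\times$ be a nontrivial continuous character. The identity map from $\Amv=D^{(i)}(\oE)$ to its twist $\Amv(\chi)$ commutes with $\ph$ but not with $\Gamma$. So $\Amv(\chi)$ is not in the essential image.
\end{remark}

\subsection{Compatibility with $\varphi$ and with the trace}

\begin{proof}[Proof of Theorem \ref{t:functor}(a)]
Let $\varphi$ be the $\F$-linear automorphism of $A'_\infty$ given by $T_{\LT,j}\mapsto T_{\LT,j+1}$ for $j<f-1$ and $T_{\LT,f-1}\mapsto T_{\LT,0}^q$. It satisfies $\varphi\circ m=m\circ\varphi$ \cite[\S\S2.4--2.5]{BHHMS}. We have $\varphi\circ\pr_i=\pr_{i+1}$ for $i<f-1$, and $\varphi\circ\pr_{f-1}=\pr_0\circ\ph$. With $M_f=M_0$, we therefore get $\varphi$-semilinear bijections
\[
M_i(\rho)\longrightarrow M_{i+1}(\rho),\qquad
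x\otimes v\longmapsto
\begin{cases}\varphi(x)\otimes v,&i<f-1,\\ \varphi(x)\otimes\ph(v),&i=f-1.\end{cases}
\]
They commute with $\ph$, and their composite is $\ph$. They transform the action of $(a_0,\dots,a_{f-1})$ into that of $(a_{f-1},a_0,\dots,a_{f-2})$, which has the same product. So they induce $\Gamma$-equivariant bijections on $\Delta_1$-invariants. Linearizing and applying Theorem \ref{t:descent}(a) gives the $\phi_i$.
\end{proof}

For the last part we quote two facts about the rings in characteristic $p$. Let $\gamma\in\qp^\times$ act $\F$-linearly on $F_\cyc$ by $1+T_\cyc\mapsto(1+T_\cyc)^\gamma$, so that $p$ acts as $\varphi$. By \cite[\S2.8]{BHHMS}, we have $s_0\circ m=\iota\circ\tr$ for a continuous $\F$-algebra map $\iota:F_\cyc\to F_\LT$ that is equivariant for $\mathrm N:\Gamma\to\zp^\times$. By \cite[Theorem 3.1]{BR22}, every continuous $\F$-algebra endomorphism of $F_\cyc$ commuting with $\zp^\times$ is given by an element of $\qp^\times$. Applying this to $\iota_0^{-1}\iota$, we get
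\begin{equation}\label{e:trace}
s_0\circ m=\iota_0\circ\gamma\circ\tr\qquad\text{for some }\gamma\in\qp^\times .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:functor}(b)]
Put $P=W_E(F_\cyc)\otimes_{\Acy}\tr^*D^{(0)}(\rho)$. Our Lubin--Tate logarithm has coefficients in $\qp$, so $a_\LT(T)^{p^j}\equiv(\sigma^ja)_\LT(T^{p^j})\bmod\varpi$. Hence $s_0$ transforms the action of $(a,\sigma a,\dots,\sigma^{f-1}a)\in\Gamma^f$, whose product is $\mathrm N(a)$, into the action of $a$. Apply $s_0^*$ to \eqref{e:def} with $i=0$. By \eqref{e:trace} and \eqref{e:compare}, we obtain $(\ph,\Gamma)$-equivariant isomorphisms
\[
\iota_0^*\gamma^*P\cong\widetilde D(\rho)\cong\iota_0^*\widetilde D_0(\rho),
\]
where $\Gamma$ acts on $P$ through $\mathrm N$. Taking invariants under $\ker\mathrm N$ by Corollary \ref{c:linear}(iv) gives $\gamma^*P\cong\widetilde D_0(\rho)$.

Write $\gamma=p^dq^ku$ with $0\le d\le f-1$, $k\in\mathbb Z$ and $u\in\zp^\times$. The operator $\ph^ku$ on $P$ gives an isomorphism $(q^ku)^*P\cong P$ of $(\ph,\zp^\times)$-modules. Together with \eqref{e:shift}, this yields
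\[
(\varphi^d)^*P\cong\widetilde D_0(\rho)\cong(\varphi^d)^*\widetilde D_d(\rho).
\]
Since $\varphi$ is an automorphism of $W_E(F_\cyc)$, we get $P\cong\widetilde D_d(\rho)$. By Theorem \ref{t:frob} for $\Acy$, this descends to $\tr^*D^{(0)}(\rho)\cong D_{\cyc,\sigma_d}(\rho)$. Every step is natural in $\rho$.
\end{proof}

\end{document}
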